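\documentclass[12pt, reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Ob}{\overline{O}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\ehk}{e_{HK}}
\DeclareMathOperator{\fsig}{s}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\height}{ht}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{quest}[thm]{Question}
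\numberwithin{equation}{section}

\begin{document}
\title{Hilbert--Kunz multiplicities near one and strong F-regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A local ring of prime characteristic whose Hilbert--Kunz multiplicity is close to one should have mild singularities. For formally unmixed rings of dimension $d$, the known criterion in terms of $d$ alone requires $\ehk\le 1+1/d!$. We prove that $\ehk \le 1+1/(2d)$ is enough: such a ring is Gorenstein and F-regular, and its F-signature is at least $1-\sqrt{d+1}\,(\ehk-1)$. For quasi-Gorenstein rings, $\ehk<1+1/\sqrt{d+1}$ is enough. The main tool is a sharp Zariski--Nagata inequality that holds in every dimension as soon as $\ehk<2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $(A,\m,k)$ be a Noetherian local ring of characteristic $p>0$ and dimension $d$, and let $q$ range over the powers of $p$. Suppose for the moment that $A$ is an F-finite domain. The Hilbert--Kunz multiplicity \cite{Kunz76, Mon83} and the F-signature \cite{HL, Tuc} are
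\[
\ehk(A)=\lim_{q\to\infty}\frac{\mu_A(A^{1/q})}{\rank A^{1/q}},
\qquad
\fsig(A)=\lim_{q\to\infty}\frac{a_q}{\rank A^{1/q}},
\]
where $\mu_A$ is the minimal number of generators and $a_q$ is the largest rank of a free summand of $A^{1/q}$. Each measures how far $A^{1/q}$ is from being free. For a formally unmixed ring, $\ehk(A)=1$ exactly when $A$ is regular \cite{WY00}.

Jeffries, Nakajima, Smirnov, Watanabe and Yoshida \cite{JNSWY} study the singular rings for which these invariants are closest to one. For the F-signature, closeness to one has strong structural consequences in every dimension. A ring with $\fsig(A)>0$ is strongly F-regular, hence normal and Cohen--Macaulay \cite{AL}, and a ring with $\fsig(A)>\frac12$ is Gorenstein \cite[Proposition~4.1]{JNSWY}. Much less is known for the Hilbert--Kunz multiplicity, because a module with few generators need not have a free summand.

\begin{quest}\label{q:main}
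How close to $1$ must $\ehk(A)$ be, in terms of $d$, to force a formally unmixed ring $A$ to be Cohen--Macaulay, Gorenstein or F-regular?
\end{quest}

Blickle and Enescu \cite{BE} and Aberbach and Enescu \cite{AE08} showed that $\ehk(A)\le 1+1/d!$ suffices. They first obtain a threshold in terms of the multiplicity $\rme(A)$, and the factorial then comes from the bound $\rme(A)\le d!\,\ehk(A)$. This threshold is very restrictive. The conjectured lower bound for $\ehk(A)-1$ on singular rings decays only exponentially in $d$, and it exceeds $1/d!$ for all $d\ge3$ (see \cite[Conjecture~2.4]{JNSWY}). So for $d\ge 3$ the criterion is expected to apply to no singular ring at all. A threshold linear in $d$ was known for rings that are already assumed to be Gorenstein \cite[Corollary~3.10]{AE08}.

We give a linear threshold for all formally unmixed rings, and a square-root threshold for quasi-Gorenstein rings. We do not know whether the dependence on $d$ can be removed altogether; see Question~\ref{q:two}.

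\subsection{Structure of the paper and main results}
Section~\ref{sec:prelim} collects definitions, earlier results and standard reductions. The main result is proved in Section~\ref{sec:main}.

\begin{thm}[see Theorem~\ref{main}]
Let $A$ be a formally unmixed local ring of characteristic $p>0$ and dimension $d\ge1$. If
\[
\ehk(A)\le 1+\frac1{2d},
\]
then $A$ is Gorenstein and F-regular. If $A$ is also F-finite, then it is strongly F-regular and
\[
\fsig(A)\ge 1-\sqrt{d+1}\,\bigl(\ehk(A)-1\bigr).
\]
\end{thm}

In particular, $1-\fsig(A)\le 2d\,(\ehk(A)-1)$ for every F-finite formally unmixed local ring, whatever its multiplicity.

The proof has two ingredients, each of which holds in a wider range. In Section~\ref{sec:qG} we treat rings with trivial canonical module, which need not be Cohen--Macaulay. Let $\theta_d$ be the volume of the central slab $\frac{d-1}2\le x_1+\dots+x_d\le\frac{d+1}2$ of the unit cube. One has $\theta_d\ge1/\sqrt{d+1}$.

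\begin{thm}[see Theorem~\ref{qG}]
A quasi-Gorenstein local ring $A$ of characteristic $p>0$ and dimension $d\ge1$ with $\ehk(A)<1+\theta_d$ is Gorenstein and F-regular.
\end{thm}

In Section~\ref{sec:ZN} we compare orders of vanishing. Here $\overline\nu_\m$ denotes the asymptotic $\m$-adic order.

\begin{thm}[see Theorem~\ref{ZN}]
Let $A$ be a formally unmixed local ring of characteristic $p>0$ with $\ehk(A)<2$. If $P$ is a prime of height $h\ge1$ and $g\in P^{(n)}$, then
\[
\overline\nu_\m(g)\ge \bigl(2-\ehk(A)\bigr)\,\frac nh .
\]
\end{thm}

The main step is to show that the canonical module is trivial, and the idea is as follows. If $\ehk(A)$ is close to one, then the relations of $A^{1/q}$ and of its canonical dual have small rank. On a generic curve through the closed point, these relations have average order at most about $d$. From their minors we build an element of $A$ that vanishes to order $q^d$ along a canonical divisor but has small order at $\m$. The last theorem then forces this divisor to be zero.

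Section~\ref{sec:obs} contains consequences, examples and the remaining question.

\section{Preliminaries}\label{sec:prelim}

All rings are Noetherian. We write $\ell$ for length. For an $\m$-primary ideal $I$ and a finitely generated $A$-module $W$, put
\[
\ehk(I,W)=\lim_{q\to\infty}\frac{\ell(W/I^{[q]}W)}{q^d},\qquad \ehk(I)=\ehk(I,A),\qquad \ehk(A)=\ehk(\m).
\]
We use the associativity formula \cite[Proposition~2.2]{JNSWY}. It shows that $\ehk(I,W)=\ehk(I)\rank W$ over a domain, and that an unmixed ring with $\ehk(A)<2$ is a domain.

For $g\in A$, set $\overline\nu_\m(g)=\lim_{j}\frac1j\sup\{i\mid g^j\in\m^i\}$. In a domain, this is the minimum of $v(g)/v(\m)$ over the Rees valuations $v$ of $\m$ \cite[Chapter~10]{SH}.

The ring $A$ is \emph{formally unmixed} if all associated primes of $\widehat A$ have dimension $d$. It is \emph{quasi-Gorenstein} if the canonical module of $\widehat A$ is isomorphic to $\widehat A$. Quasi-Gorenstein rings are formally unmixed, and the Cohen--Macaulay ones are exactly the Gorenstein rings.

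\subsection{Small Hilbert--Kunz multiplicity and F-regularity}
The closest earlier results are the following. They are listed for comparison and are not used in the proofs.

\begin{thm}\label{known}
Let $A$ be a formally unmixed local ring of characteristic $p>0$, dimension $d\ge2$ and multiplicity $\rme$.
\begin{enumerate}
\item If $\ehk(A)\le1+\max\{1/d!,1/\rme\}$, then $A$ is Gorenstein and F-regular \emph{(\cite{BE}, \cite[Corollary~3.6]{AE08})}.
\item If $A$ is Gorenstein and not F-regular, then $\ehk(A)\ge 1+1/d$ \emph{(\cite[Corollary~3.10]{AE08})}.
\item Let $A$ be Gorenstein, reduced and F-finite, with infinite perfect residue field. Let $J$ be a minimal reduction of $\m$, and let $\sigma<\rme$ be the number of generators of an ideal of $A/J$. Then $\ehk(A)\ge1+\frac{\sigma}{\rme-\sigma}(1-\fsig(A))$ \emph{(\cite{CDHZ})}.
\end{enumerate}
\end{thm}

We will use three standard facts.
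\begin{itemize}
\item An F-finite local domain has $\fsig(A)>0$ if and only if it is strongly F-regular \cite{AL}. Such a ring is normal and Cohen--Macaulay, and all its ideals are tightly closed.
\item A Gorenstein local ring in which all ideals are tightly closed is F-regular, and it is strongly F-regular if it is F-finite \cite{HH89, HH94}.
\item If $A$ is Gorenstein, reduced and F-finite and $J$ is a parameter ideal, then $\fsig(A)=\ehk(J)-\ehk(J:\m)$ \cite[Theorem~11]{HL}.
\end{itemize}

\subsection{Reductions and notation}

\begin{lemma}\label{reduce}
Let $A$ be a formally unmixed local ring of characteristic $p>0$ with $\ehk(A)<2$. There is a flat local map to a complete local domain $A'$ with maximal ideal $\m A'$ and algebraically closed residue field, such that the following hold.
\begin{enumerate}
\item $\ehk(A')=\ehk(A)$, and the function $\overline\nu_{\m A'}$ restricts to $\overline\nu_\m$.
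\item If $A$ is quasi-Gorenstein, then so is $A'$.
\item If $A'$ is Gorenstein and strongly F-regular, then $A$ is Gorenstein and F-regular. If $A$ is also F-finite, then it is strongly F-regular and $\fsig(A)=\fsig(A')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\widehat A=S/I$ with $S=k[[y_1,\dots,y_n]]$. Put $S'=\overline k[[y_1,\dots,y_n]]$ and $A'=S'/IS'$. Part (1) follows from faithful flatness.

Since $S\to S'$ is a flat map of regular rings, its fibers are Cohen--Macaulay. Hence for each prime $P$ of $S$, all associated primes of $S'/PS'$ have the same height as $P$. So $A'$ is unmixed, and it is a domain because $\ehk(A')<2$.

The canonical module is an Ext module over $S$, and so it commutes with this base change. This gives (2). The Gorenstein property and tight closedness of ideals descend along $A\to A'$, so (3) follows from the facts listed above.
\end{proof}

\begin{setting}\label{set}
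Let $(A,\m,k)$ be a complete local domain of characteristic $p>0$ and dimension $d\ge1$, with $k$ algebraically closed. Let $L$ be its fraction field, and write
\[
\ehk(A)=1+\varepsilon,\qquad \rme=\rme(A).
\]
Fix a minimal reduction $J=(x_1,\dots,x_d)$ of $\m$, and put $T=k[[x_1,\dots,x_d]]$, with maximal ideal $\m_T$. Then $A$ is a finite $T$-module of rank $\rme$, and $\omega=\Hom_T(A,T)$ is its canonical module. For each $q$ we abbreviate
\[
r=q^d,\qquad M=A^{1/q},\qquad N=\Hom_A(M,\omega).
\]
Both $M$ and $N$ are torsion-free $A$-modules of rank $r$. The symbols $o(\,\cdot\,)$ and $O(\,\cdot\,)$ refer to $q\to\infty$ with $A$ fixed. Finally, for $W=A$ and $W=\omega$, fix a free $T$-submodule $F_W\subseteq W$ of rank $\rme$, and fix $0\ne b\in T$ with $bW\subseteq F_W$ in both cases.
\end{setting}

\begin{lemma}\label{asym}
In Setting~\ref{set}, the following hold.
\begin{enumerate}
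\item $N\cong\Hom_T(M,T)\cong\omega^{1/q}$ as $A$-modules.
\item Both $\mu_A(M)$ and $\mu_A(N)$ equal $(1+\varepsilon)r+o(r)$.
\item For $W=A$ or $\omega$, and for ideals $I\supseteq\m_T^{[q]}$ of $T$, we have $\ell(W/IW)=\rme\,\ell(T/I)+O(q^{d-1})$, uniformly in $I$. In particular, both $\ell(M/JM)$ and $\ell(N/JN)$ equal $\rme r+o(r)$.
\item As a $T$-module, $M$ has a free summand of rank at least $\rme r-o(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from adjunction and the isomorphism $\Hom_T(T^{1/q},T)\cong T^{1/q}$. Since $k$ is perfect, $\mu_A(W^{1/q})=\ell(W/\m^{[q]}W)$, so (2) follows from the associativity formula.

The maps $F_W\hookrightarrow W$ and $b\colon W\to F_W$ have cokernels killed by $b$, and $\ell(T/(b,\m_T^{[q]}))=O(q^{d-1})$. This proves (3).

For (4), multiplication by $b^{1/q}$ on the free $T$-module $F_A^{1/q}$ factors through $M$. Modulo $\m_T$, this map has rank $\rme\bigl(q^d-\ell(T/(b,\m_T^{[q]}))\bigr)=\rme r-o(r)$. So $M$ has a free summand of that rank.
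\end{proof}

\section{Lower bound on F-signature for quasi-Gorenstein rings}\label{sec:qG}

As in \cite{JNSWY}, let $v_{s,d}$ be the volume of $\{x\in[0,1]^d\mid\sum x_i\le s\}$. We set
\[
\theta_d=v_{\frac{d+1}2,d}-v_{\frac{d-1}2,d}.
\]
Thus $\theta_1,\dots,\theta_5$ are $1,\frac34,\frac23,\frac{115}{192},\frac{11}{20}$.

The function $s\mapsto v_{s,d}-v_{s-1,d}$ is the density of a sum of $d+1$ independent uniform variables on $[0,1]$. It is symmetric and unimodal, with maximum $\theta_d$ and variance $(d+1)/12$. A density bounded by $\theta$ has variance at least $1/(12\theta^2)$. Hence
\begin{equation}\label{eq:theta}
\frac1{\sqrt{d+1}}\le\theta_d\le1 .
\end{equation}

\begin{thm}\label{qG}
Let $A$ be a quasi-Gorenstein local ring of characteristic $p>0$ and dimension $d\ge1$. If $\ehk(A)<1+\theta_d$, then $A$ is Gorenstein and F-regular. If $A$ is also F-finite, then it is strongly F-regular and
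\begin{equation}\label{eq:qG}
\fsig(A)\ge\ehk(A)\left(1-\frac{\ehk(A)-1}{\theta_d}\right).
\end{equation}
\end{thm}

The proof combines two known techniques. The first is the duality argument behind Theorem~\ref{known}(2),(3), which we recast so that it does not need the Cohen--Macaulay property. The second is the volume estimate of \cite{WY05, AE13}, which we use to find an ideal with many generators.

\begin{defn}
For a module $Y$ of finite length, let $\sigma(Y)$ be the largest minimal number of generators of a submodule of $Y$.
\end{defn}

For an Artinian ring, this is the Dilworth number of \cite{JW}. An exact sequence $0\to Y'\to Y\to Y''\to0$ gives
\begin{equation}\label{eq:sigma}
\sigma(Y'')\le\sigma(Y)\le\sigma(Y')+\sigma(Y'').
\end{equation}

\begin{lemma}\label{slab}
In Setting~\ref{set}, we have $\sigma(M/JM)\ge\theta_d\,\rme r-o(r)$.
\end{lemma}

\begin{proof}
Identify $M/JM$ with $A/J^{[q]}$, on which $\m$ acts through $\m^{[q]}$. Choose $\rho$ with $\m^{j+\rho}\subseteq J^j$ for all $j$, and let $U_j$ be the image of $J^j$ in $A/J^{[q]}$. For $q\ge\rho$ we have $\m^{[q]}U_j\subseteq U_{j+q-\rho}$. So the submodule $U_j$ needs at least $\ell(U_j/U_{j+q-\rho})$ generators.

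By Lemma~\ref{asym}(3), this length is
\[
\rme\cdot\#\{\alpha\in\{0,\dots,q-1\}^d\mid j\le|\alpha|<j+q-\rho\}+O(q^{d-1}).
\]
For $j=\lfloor(d-1)q/2\rfloor$, it equals $\theta_d\,\rme r+o(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{qG}]
By \eqref{eq:theta} and Lemma~\ref{reduce}, we may work in Setting~\ref{set} with $\omega\cong A$. It suffices to prove \eqref{eq:qG}. Indeed, its right side is positive, so $A$ is then strongly F-regular, hence Cohen--Macaulay, hence Gorenstein.

Let $\lambda\colon A\to T$ generate $\omega$, and use it to identify $N$ with $\Hom_A(M,A)$. By Lemma~\ref{asym}(1), $N\cong M$. Choose minimal generators $u_1,\dots,u_\mu$ of $M$ and $\varphi_1,\dots,\varphi_\mu$ of $N$, and consider the square matrix $\Pi=(\varphi_j(u_i))$. Its rank modulo $\m$ is $a_q$. After invertible row and column operations, $\Pi$ is the direct sum of an identity matrix of size $a_q$ and a square matrix of size $\mu-a_q$ with entries in $\m$.

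Put
\[
\Lambda=A/J',\qquad J'=\{a\in A\mid\lambda(aA)\subseteq\m_T\}.
\]
The form $(a,a')\mapsto\lambda(aa')\bmod\m_T$ is nondegenerate on $\Lambda$. Its rank is the largest rank of a free $T$-summand of $A$, so $\ell(\Lambda)\le\rme$. We estimate the length of the image $\Pi(\Lambda^\mu)$ in two ways.

First, consider the $k$-bilinear form
\[
\beta\colon M\times N\to k,\qquad\beta(u,\varphi)=\lambda(\varphi(u))\bmod\m_T .
\]
Composition with $\lambda$ identifies $N$ with $\Hom_T(M,T)$, so $\beta$ has rank at least $\rme r-o(r)$ by Lemma~\ref{asym}(4). The pullback of $\beta$ to $A^\mu\times A^\mu$ is $(a,a')\mapsto\lambda(a^{\mathsf T}\Pi a')\bmod\m_T$. Hence
\[
\ell(\Pi(\Lambda^\mu))=\rank\beta\ge\rme r-o(r).
\]

Second, let $\mathfrak a$ be an ideal of $\Lambda$ with $\sigma(\Lambda)$ minimal generators. The block of $\Pi$ with entries in $\m$ maps $\mathfrak a^{\oplus(\mu-a_q)}$ into $(\m\mathfrak a)^{\oplus(\mu-a_q)}$. So the kernel of $\Pi$ on $\Lambda^\mu$ has length at least $(\mu-a_q)\sigma(\Lambda)$. The two estimates give
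\[
\rme r-o(r)\le\mu\,\rme-(\mu-a_q)\,\sigma(\Lambda).
\]
Dividing by $r$ and passing to the limit, we obtain
\begin{equation}\label{eq:dil}
\bigl(\ehk(A)-\fsig(A)\bigr)\,\sigma(\Lambda)\le\bigl(\ehk(A)-1\bigr)\,\rme .
\end{equation}

It remains to bound $\sigma(\Lambda)$ from below. Let $Y=M/\{u\mid\beta(u,N)=0\}$. This $A$-module is killed by $J'$, so it is a quotient of $\Lambda^\mu$. It is also a quotient of $M/JM$, and it has length $\rank\beta$. By Lemma~\ref{asym}(3), the kernel of $M/JM\to Y$ has length $o(r)$. Now \eqref{eq:sigma} and Lemma~\ref{slab} give
\[
\mu\,\sigma(\Lambda)\ge\sigma(Y)\ge\theta_d\,\rme r-o(r).
\]
Thus $\sigma(\Lambda)\ge\theta_d\,\rme/\ehk(A)$. Substituting this in \eqref{eq:dil} proves \eqref{eq:qG}.
\end{proof}

\section{Lower bounds on orders of symbolic powers}\label{sec:ZN}

The Zariski--Nagata theorem says that $P^{(n)}\subseteq\m^n$ for every prime $P$ of a regular local ring. For strongly F-regular rings, Luo and Polstra \cite{LP} recently obtained containments of this kind with constants governed by $\fsig(A)$. In the next result, $2-\ehk(A)$ plays the role of $\fsig(A)$, and no F-regularity is assumed.

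\begin{thm}\label{ZN}
Let $A$ be a formally unmixed local ring of characteristic $p>0$ with $\ehk(A)<2$. Let $P$ be a prime of height $h\ge1$, and let $g\in P^{(n)}$. Then
\[
\overline\nu_\m(g)\ge\bigl(2-\ehk(A)\bigr)\,\frac nh .
\]
\end{thm}

The proof rests on an elementary estimate for determinants. A different determinantal argument was applied to $A^{1/q}$ in \cite{CDHZ}.

\begin{lemma}\label{det}
Let $(A,\m)$ be a local domain with fraction field $L$. Let $v$ be a discrete valuation of $L$ that is nonnegative on $A$ and positive on $\m$. Let $X$ be a finitely generated $A$-module of rank $r$, and let $\psi$ be an endomorphism of $X$ whose determinant on $X\otimes_AL$ is nonzero. Then
\[
v(\det\psi)\ge\bigl(\mu_A(X/\psi X)+r-\mu_A(X)\bigr)\,v(\m).
\]
\end{lemma}

\begin{proof}
Let $D$ be the valuation ring of $v$. Put $\mu=\mu_A(X)$ and $\kappa=\mu_A(X/\psi X)$. Lift $\psi$ along a surjection $A^\mu\to X$ to a matrix $\Psi$. Modulo $\m$, this matrix has corank $\kappa$. Hence $D^\mu=\Hom_A(A^\mu,D)$ has a direct summand $U$ of rank $\kappa$ with $\Psi^{\mathsf T}U\subseteq\m D^\mu$.

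The submodule $H=\Hom_A(X,D)$ of $D^\mu$ has rank $r$ and torsion-free quotient, so it is a direct summand. It is stable under $\Psi^{\mathsf T}$, which acts on it with determinant $\det\psi$. The intersection $H\cap U$ is a direct summand of $H$ of rank at least $\kappa+r-\mu$, and
\[
\Psi^{\mathsf T}(H\cap U)\subseteq H\cap\m D^\mu=\m H.
\]
Extend a basis of $H\cap U$ to a basis of $H$. In this basis, at least $\kappa+r-\mu$ columns of the matrix of $\Psi^{\mathsf T}|_H$ have entries in $\m D$. The inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ZN}]
Pass to the ring $A'$ of Lemma~\ref{reduce}, and replace $P$ by a minimal prime of $PA'$, which again has height $h$. We may thus work in Setting~\ref{set}, and we may assume $g\ne0$.

The ideal $PA_P$ has a reduction generated by $h$ elements. So there is a constant $\rho$ with $P^{hq+\rho}A_P\subseteq P^{[q]}A_P$ for all $q$. Put $j=\lceil(hq+\rho)/n\rceil$, and let $\psi$ be multiplication by $g^{j/q}$ on $M$. Then $\psi M_P\subseteq PM_P$, and therefore
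\[
\mu_A(M/\psi M)\ge\mu_{A_P}(M_P/\psi M_P)=\mu_{A_P}(M_P)\ge r .
\]
The extension $L\subseteq L^{1/q}$ is purely inseparable of degree $r$, so $\det\psi=g^{jr/q}$. For any $v$ as in Lemma~\ref{det}, we get
\[
\frac{jr}{q}\,v(g)\ge\bigl(2r-\mu_A(M)\bigr)\,v(\m).
\]
Dividing by $r$ and letting $q\to\infty$ gives
\begin{equation}\label{eq:ZN}
v(g)\ge(1-\varepsilon)\,\frac nh\,v(\m).
\end{equation}
Now apply this to the Rees valuations of $\m$.
\end{proof}

\begin{exam}
Let $A=k[[x,y,z]]/(xy-z^n)$ with $n\ge2$, and let $P=(x,z)$. Then $\ehk(A)=2-\frac1n$, $x\in P^{(n)}$ and $\overline\nu_\m(x)=1$. So Theorem~\ref{ZN} is sharp for every $n$.
\end{exam}

\section{Lower bound on Hilbert--Kunz multiplicities of non-Gorenstein rings}\label{sec:main}

The goal of this section is the following theorem.

\begin{thm}\label{main}
Let $A$ be a formally unmixed local ring of characteristic $p>0$ and dimension $d\ge1$. If $\ehk(A)\le1+\frac1{2d}$, then $A$ is Gorenstein and F-regular. If $A$ is also F-finite, then it is strongly F-regular and
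\[
\fsig(A)\ge1-\sqrt{d+1}\,\bigl(\ehk(A)-1\bigr).
\]
\end{thm}

We will deduce it from Theorem~\ref{qG} and the next proposition.

\begin{prop}\label{canon}
In Setting~\ref{set}, suppose that $A$ is normal, $\varepsilon<1$ and $\omega\not\cong A$. Then
\[
(1-\varepsilon)^2\le2(d-1)\,\varepsilon .
\]
\end{prop}

\subsection{The generic curve}
Throughout this subsection we work in Setting~\ref{set} and assume $\varepsilon<1$. Put $t=x_d$, and let
\[
V=T[x_1/t,\dots,x_{d-1}/t]_{(t)}
\]
be the valuation ring of the $\m_T$-adic order on $T$. Its uniformizer is $t$, and its residue field is purely transcendental of degree $d-1$ over $k$.

Let $O=AV$ be the subring of $L$ generated by $A$ and $V$, and let $\Ob$ be its normalization. Since $V$ is excellent, both $O$ and $\Ob$ are free $V$-modules of rank $\rme$. The ring $\Ob$ is a semilocal principal ideal domain. We have $\m\Ob=t\Ob$, because $J$ is a reduction of $\m$.

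Let $v_1,\dots,v_m$ be the normalized valuations of $\Ob$, and let $f_1,\dots,f_m$ be their residue degrees over $V$. For $0\ne g\in\Ob$, define
\begin{equation}\label{eq:deg}
\deg g=\ell_V(\Ob/g\Ob)=\sum_if_i\,v_i(g),\qquad\text{so that}\qquad\sum_if_i\,v_i(\m)=\deg t=\rme .
\end{equation}
Let $\frc=(O:\Ob)$ be the conductor, and put
\[
\delta=\ell_V(\Ob/O),\qquad c=\ell_V(\Ob/\frc).
\]

\begin{remark}\label{general}
Let $X$ be a finitely generated module of rank $n$ over $A$ or over $O$. Then $n$ general $k$-linear combinations of generators of $X$ form a basis of $(X\otimes\Ob)/\tors$. Indeed, the condition is that a nonzero polynomial in the coefficients does not vanish in each of the finitely many residue fields of $\Ob$, and $k$ is infinite. In particular, every nonzero fractional ideal $X$ contains a generator of $X\Ob$.
\end{remark}

The first lemma is classical. We include the short proof.

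\begin{lemma}\label{cdelta}
We have $c\le2\delta$.
\end{lemma}

\begin{proof}
View $\Omega=\Hom_V(O,V)$ as a fractional ideal of $O$. By duality, $(\Omega:\Omega)=O$. Also $(\Omega:\Ob)=\Hom_V(\Ob,V)$ has colength $\delta$ in $\Omega$. Choose $w\in\Omega$ with $w\Ob=\Omega\Ob$. For $a\in O$, we have
\[
aw\in(\Omega:\Ob)\iff a\,\Omega\Ob\subseteq\Omega\iff a\Ob\subseteq O\iff a\in\frc.
\]
So $O/\frc$ embeds in $\Omega/(\Omega:\Ob)$, and $c=\delta+\ell_V(O/\frc)\le2\delta$.
\end{proof}

\begin{lemma}\label{lattice}
Let $Y$ be a torsion-free $O$-module of rank $r$ that is generated by $\mu$ elements. Write $\Ob Y=(Y\otimes_O\Ob)/\tors$. Then
\[
\ell_V(\Ob Y/Y)\ge\mu\delta-(\mu-r)c
\qquad\text{and}\qquad
\ell_V\bigl(\tors(Y\otimes_O\Ob)\bigr)\le(\mu-r)c .
\]
\end{lemma}

\begin{proof}
Let $K$ be the kernel of $O^\mu\to Y$, and let $\Kb$ be the kernel of $\Ob^\mu\to\Ob Y$. Then $\Kb$ is a free $\Ob$-module of rank $\mu-r$, and $K=\Kb\cap O^\mu\supseteq\frc\Kb$. Hence $\ell_V(\Kb/K)\le(\mu-r)c$. The first inequality follows from the exact sequence
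\[
0\to\Kb/K\to(\Ob/O)^\mu\to\Ob Y/Y\to0 .
\]
The second follows from $\tors(Y\otimes_O\Ob)\cong\Kb/\Ob K$.
\end{proof}

The next lemma shows that the conductor has average order at most $(d-1)/(1-\varepsilon)$. This is what keeps the multiplicity out of Theorem~\ref{main}.

\begin{lemma}\label{conductor}
We have $(1-\varepsilon)\,c\le(d-1)\,\rme$.
\end{lemma}

\begin{proof}
Let $Y=MV\subseteq L^{1/q}$ be the $V$-span of $M$. It is a torsion-free $O$-module of rank $r$ generated by $\mu=\mu_A(M)$ elements, and
\[
F_A^{1/q}V\subseteq Y\subseteq\Ob Y\subseteq\Ob^{1/q}.
\]
We compute the colength of the first module in the last.

The $V$-module $T^{1/q}V$ has the basis $x^{\alpha/q}$ with $\alpha\in\{0,\dots,q-1\}^d$. The $V$-module $V^{1/q}$ has the basis
\[
x^{\alpha/q}/t^{\lfloor|\alpha|/q\rfloor}=t^{|\alpha|/q-\lfloor|\alpha|/q\rfloor}\prod_{i<d}(x_i/t)^{\alpha_i/q}.
\]
The residues of $|\alpha|$ modulo $q$ are equidistributed, so
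\[
\ell_V(V^{1/q}/T^{1/q}V)=\sum_\alpha\left\lfloor\frac{|\alpha|}q\right\rfloor=\frac{(d-1)(q-1)\,q^{d-1}}2 .
\]
The colength of $F_A^{1/q}V$ in $(F_AV)^{1/q}$ is $\rme$ times this number. The colength of $(F_AV)^{1/q}$ in $\Ob^{1/q}$ is $q^{d-1}\ell_V(\Ob/F_AV)=o(r)$. Therefore
\[
\ell_V(\Ob Y/Y)\le\tfrac12(d-1)\,\rme r+o(r).
\]
On the other hand, Lemmas~\ref{lattice} and \ref{cdelta} give
\[
\ell_V(\Ob Y/Y)\ge\mu\delta-(\mu-r)c\ge\tfrac12(2r-\mu)\,c .
\]
Divide by $r$ and let $q\to\infty$.
\end{proof}

\begin{lemma}\label{torsion}
For $X=M$ and for $X=N$, we have $\ell_V\bigl(\tors(X\otimes_A\Ob)\bigr)\le\varepsilon cr+o(r)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{asym}(1), $X\cong W^{1/q}$ with $W=A$ or $W=\omega$. Multiplication by $b$ on $X$ factors through the free $T$-module $F_W^{1/q}$, so $b$ kills the torsion of $X\otimes_TV$. The $V$-module $X\otimes_TV$ has rank $\rme r$. By Lemma~\ref{asym}(3), it is generated by $\ell(X/JX)=\rme r+o(r)$ elements. So its torsion submodule has $o(r)$ generators, and hence has length $o(r)$.

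The map $X\otimes_TV\to X\otimes_AO$ is a surjection between $V$-modules of equal rank. Hence $Z=\tors(X\otimes_AO)$ also has length $o(r)$. Put $Y=(X\otimes_AO)/Z$, and consider the exact sequence
\[
Z\otimes_O\Ob\to X\otimes_A\Ob\to Y\otimes_O\Ob\to0 .
\]
The first term has length at most $\rme\,\ell_V(Z)=o(r)$. By Lemma~\ref{lattice} and Lemma~\ref{asym}(2), the torsion of the last term has length at most $(\mu_A(X)-r)c=\varepsilon cr+o(r)$.
\end{proof}

\subsection{Triviality of the canonical module}

\begin{proof}[Proof of Proposition~\ref{canon}]
View $\omega$ as a fractional ideal, and divide it by an element of $\omega$ that generates $\omega\Ob$ (Remark~\ref{general}). We may then assume that
\[
A\subseteq\omega\subseteq\Ob .
\]
For each height one prime $P$ of $A$, the ring $A_P$ is a discrete valuation ring, and $\omega_P=(PA_P)^{-n_P}$ with $n_P\ge0$. Since $\omega$ is reflexive and $\omega\ne A$, there is a height one prime $P_0$ with $n_{P_0}\ge1$.

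By Remark~\ref{general}, we can choose $u_1,\dots,u_r\in M$ that form a basis of $(M\otimes_A\Ob)/\tors$. Put $Q=M/\sum_iAu_i$. Then $Q\otimes_A\Ob\cong\tors(M\otimes_A\Ob)$. Choose $h\in\Fitt_0(Q)$ that generates $\Fitt_0(Q)\Ob=\Fitt_0(Q\otimes_A\Ob)$. For all height one primes $P$, we have
\[
\ord_P(h)\ge\ell(Q_P),\qquad\text{and}\qquad\deg h=\ell_V\bigl(\tors(M\otimes_A\Ob)\bigr).
\]
In the same way, choose $\varphi_1,\dots,\varphi_r\in N$, put $Q'=N/\sum_jA\varphi_j$, and choose $h'\in\Fitt_0(Q')$.

Consider the determinant
\[
\Delta=\det\bigl(\varphi_j(u_i)\bigr).
\]
It is nonzero, because the $u_i$ and the $\varphi_j$ are bases of dual $L$-vector spaces. It lies in $\Ob$, because its entries lie in $\omega$. At a height one prime $P$, the module $M_P$ is free and $N_P=\Hom_{A_P}(M_P,\omega_P)$. Hence
\[
\ord_P(\Delta)=\ell(Q_P)+\ell(Q'_P)-r\,n_P .
\]
So the element $g=hh'/\Delta$ satisfies $\ord_P(g)\ge r\,n_P\ge0$ for every $P$. As $A$ is normal, $g$ lies in $A$, and in fact $g\in P_0^{(r)}$.

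Apply \eqref{eq:ZN} to $g$, the prime $P_0$ and each valuation $v_i$. By \eqref{eq:deg}, we get
\[
\deg g\ge(1-\varepsilon)\,r\,\rme .
\]
On the other hand, $\deg\Delta\ge0$, so Lemmas~\ref{torsion} and \ref{conductor} give
\[
\deg g\le\deg h+\deg h'\le2\varepsilon cr+o(r)\le\frac{2\varepsilon(d-1)}{1-\varepsilon}\,r\,\rme+o(r).
\]
Compare the two bounds, divide by $r\,\rme$, and let $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{reduce}, we may work in Setting~\ref{set} with $\varepsilon\le\frac1{2d}$. If $d=1$, then $\rme=\ehk(A)<2$, so $A=T$ is regular. Assume $d\ge2$.

\smallskip\noindent\textbf{Case 1.} The ring $A$ is normal.

We have $(1-\varepsilon)^2>2(d-1)\varepsilon$. This is clear for $\varepsilon=0$, and otherwise the difference of the two sides is $1-2d\varepsilon+\varepsilon^2>0$. So $\omega\cong A$ by Proposition~\ref{canon}.

By \eqref{eq:theta}, $\varepsilon<1/\sqrt{d+1}\le\theta_d$. Theorem~\ref{qG} now shows that $A$ is Gorenstein and strongly F-regular, and that
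\[
1-\fsig(A)\le\varepsilon\left((1+\varepsilon)\sqrt{d+1}-1\right)\le\varepsilon\sqrt{d+1}.
\]

\smallskip\noindent\textbf{Case 2.} The general case.

Let $(B,\n)$ be the normalization of $A$. It is a complete local domain with residue field $k$, and it is a finite $A$-module of rank one. Hence
\[
\ehk(A)=\ehk(\m B)\ge\ehk(B).
\]
So Case~1 applies to $B$ and gives
\[
\fsig(B)\ge1-\frac{\sqrt{d+1}}{2d}>\frac1{2d}.
\]
Each free summand $B$ of $B^{1/q}$ contributes $\ell(\n/\m B)$ to the length of $\n B^{1/q}/\m B^{1/q}$. Therefore
\[
1+\frac1{2d}\ge\ehk(\m B)\ge\ehk(B)+\fsig(B)\,\ell(\n/\m B).
\]
Since $\ehk(B)\ge1$, this forces $\n=\m B$. Then $B=A+\m B$, and $B=A$ by Nakayama's lemma. So we are in Case~1.
\end{proof}

\section{Observations and questions}\label{sec:obs}

Propositions~4.1 and 4.4 of \cite{JNSWY} bound $\ehk(A)$ from above in terms of $\fsig(A)$ and $\rme(A)$. Theorem~\ref{main} gives a bound in the opposite direction that does not involve $\rme(A)$.

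\begin{cor}\label{compare}
Let $A$ be an F-finite formally unmixed local ring of dimension $d\ge1$. Then
\[
\ehk(A)-1\ge\min\left\{\frac1{2d},\ \frac{1-\fsig(A)}{\sqrt{d+1}}\right\}\ge\frac{1-\fsig(A)}{2d}.
\]
\end{cor}

\begin{proof}
The first inequality follows from Theorem~\ref{main}. The second uses $0\le\fsig(A)\le1$ and $\sqrt{d+1}\le2d$.
\end{proof}

So any upper bound on the F-signatures of singular rings, such as the one in \cite[Conjecture~2.10]{JNSWY}, gives a lower bound on their Hilbert--Kunz multiplicities with a loss that is at most linear in $d$.

Localization turns Theorem~\ref{main} into a statement in which $\dim A$ does not appear.

\begin{cor}
Let $A$ be an F-finite formally unmixed local ring with $\ehk(A)\le1+\frac1{2n}$ for some integer $n\ge1$. Then $A_P$ is Gorenstein and strongly F-regular for every prime $P$ with $\height P\le n$.
\end{cor}

\begin{proof}
The ring $A$ is a domain, and it is excellent by \cite{Kunz76}. So $A_P$ is formally unmixed. Also $\ehk(A_P)\le\ehk(A)$ by \cite{Kunz76}. Apply Theorem~\ref{main} to $A_P$ when $P\neq0$.
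\end{proof}

The next example shows that the range of Theorem~\ref{main} contains singular rings of very large multiplicity, to which Theorem~\ref{known}(1) does not apply.

\begin{exam}
Let $p=2$. The quadric $k[[x_0,\dots,x_{2m}]]/(x_0^2+x_1x_2+\dots+x_{2m-1}x_{2m})$ has Hilbert--Kunz multiplicity $1+2^{-m}$ \cite[Observation~2.6]{JNSWY}. Let $m$ be large, and let $n$ be the largest integer with $8mn^2\le2^m$. Let $A$ be the completed tensor product over $k$ of $n$ copies of this quadric. Then $d=2mn$, $\rme(A)=2^n$, and
\[
1+\max\left\{\frac1{d!},\frac1{\rme(A)}\right\}<\ehk(A)=(1+2^{-m})^n\le1+\frac{2n}{2^m}\le1+\frac1{2d}.
\]
Here $\log\rme(A)$ has the order of magnitude $d/\log d$.
\end{exam}

We do not claim that the thresholds $1+\frac1{2d}$ and $1+\theta_d$ are optimal. The ring $k[[x,y]]/(xy)$ has Hilbert--Kunz multiplicity $2$ and is not F-regular. The cone over the Segre embedding of $\mathbb P^1\times\mathbb P^2$ has Hilbert--Kunz multiplicity $\frac{13}8$ and is not Gorenstein. After adjoining variables, these examples show that no threshold can exceed $2$ for F-regularity, or $\frac{13}8$ for the Gorenstein property when $d\ge4$. We know of no examples with smaller values, which leads to the following question.

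\begin{quest}\label{q:two}
Does every F-finite formally unmixed local ring satisfy $\ehk(A)+\fsig(A)\ge2$? In particular, does $\ehk(A)<2$ imply strong F-regularity in every dimension?
\end{quest}

Equality holds for hypersurfaces of multiplicity two, and Theorem~\ref{ZN} is consistent with a positive answer. Our method does not settle the question. For a hypersurface, the ring $\Lambda$ in the proof of Theorem~\ref{qG} has $\sigma(\Lambda)=1$, so \eqref{eq:dil} weakens as the multiplicity grows.

\begin{thebibliography}{JNSWY}

\bibitem[AE08]{AE08} I.~M. Aberbach and F.~Enescu, \emph{Lower bounds for Hilbert--Kunz multiplicities in local rings of fixed dimension}, Michigan Math. J. \textbf{57} (2008), 1--16.

\bibitem[AE13]{AE13} I.~M. Aberbach and F.~Enescu, \emph{New estimates of Hilbert--Kunz multiplicities for local rings of fixed dimension}, Nagoya Math. J. \textbf{212} (2013), 59--85.

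\bibitem[AL03]{AL} I.~M. Aberbach and G.~J. Leuschke, \emph{The F-signature and strong F-regularity}, Math. Res. Lett. \textbf{10} (2003), 51--56.

\bibitem[BE04]{BE} M.~Blickle and F.~Enescu, \emph{On rings with small Hilbert--Kunz multiplicity}, Proc. Amer. Math. Soc. \textbf{132} (2004), 2505--2509.

\bibitem[CDHZ]{CDHZ} O.~Celikbas, H.~Dao, C.~Huneke and Y.~Zhang, \emph{Bounds on the Hilbert--Kunz multiplicity}, Nagoya Math. J. \textbf{205} (2012), 149--165.

\bibitem[HH89]{HH89} M.~Hochster and C.~Huneke, \emph{Tight closure and strong F-regularity}, M\'em. Soc. Math. France \textbf{38} (1989), 119--133.

\bibitem[HH94]{HH94} M.~Hochster and C.~Huneke, \emph{F-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. \textbf{346} (1994), 1--62.

\bibitem[HL02]{HL} C.~Huneke and G.~J. Leuschke, \emph{Two theorems about maximal Cohen--Macaulay modules}, Math. Ann. \textbf{324} (2002), 391--404.

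\bibitem[JNSWY]{JNSWY} J.~Jeffries, Y.~Nakajima, I.~Smirnov, K.-i. Watanabe and K.-i. Yoshida, \emph{Lower bounds on Hilbert--Kunz multiplicities and maximal F-signatures}, Math. Proc. Cambridge Philos. Soc. \textbf{174} (2023); arXiv:2002.06166.

\bibitem[Kun76]{Kunz76} E.~Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J. Math. \textbf{98} (1976), 999--1013.

\bibitem[LP26]{LP} H.~Luo and T.~Polstra, \emph{Uniform positivity of F-signature and effective ideal containments}, arXiv:2611.25974.

\bibitem[Mon83]{Mon83} P.~Monsky, \emph{The Hilbert--Kunz function}, Math. Ann. \textbf{263} (1983), 43--49.

\bibitem[SH06]{SH} I.~Swanson and C.~Huneke, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. \textbf{336}, Cambridge Univ. Press, 2006.

\bibitem[Tuc12]{Tuc} K.~Tucker, \emph{F-signature exists}, Invent. Math. \textbf{190} (2012), 743--765.

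\bibitem[Wat87]{JW} J.~Watanabe, \emph{The Dilworth number of Artinian rings and finite posets with rank function}, Adv. Stud. Pure Math. \textbf{11} (1987), 303--312.

\bibitem[WY00]{WY00} K.-i. Watanabe and K.-i. Yoshida, \emph{Hilbert--Kunz multiplicity and an inequality between multiplicity and colength}, J. Algebra \textbf{230} (2000), 295--317.

\bibitem[WY05]{WY05} K.-i. Watanabe and K.-i. Yoshida, \emph{Hilbert--Kunz multiplicity of three-dimensional local rings}, Nagoya Math. J. \textbf{177} (2005), 47--75.

\end{thebibliography}

\end{document}
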